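\documentclass[12pt]{article}

\usepackage{amsthm, amssymb}
\usepackage[fleqn]{amsmath}

\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}

\newtheorem{theorem}{Theorem}

\title{A parity proof of Talbot's theorem on separated sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place $1, \dots, n$ in order around a circle, and call a set of these points \emph{$k$-separated} if each of its members is followed by at least $k$ non-members. Talbot (2003) proved that, for $n \geq (k+1)r$, a largest family of pairwise intersecting $k$-separated sets of size $r$ has exactly $\binom{n-kr-1}{r-1}$ members. We derive this from one parity count, with no induction and no shifting. The same argument shows that every larger family of $k$-separated sets of size $r$ contains two sets whose elements alternate around the circle.
\end{abstract}

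We write $[n]$ for $\{1, \dots, n\}$, and $[n]^{(r)}$ for the family of all subsets of $[n]$ of size $r$. The elements of an $r$-element set $A$ of integers are always listed as $a_1 < \dots < a_r$, and likewise for other letters. A family is \emph{intersecting} if no two of its members are disjoint.

The study of intersecting families begins with the following theorem.

\begin{theorem}[Erd\H{o}s, Ko, Rado \cite{ekr}]\label{thm:ekr}
For positive integers $n$ and $r$ with $n \geq 2r$, every intersecting family $\A \subseteq [n]^{(r)}$ satisfies
\[ |\A| \leq \binom{n-1}{r-1}. \]
\end{theorem}

Theorem~\ref{thm:ekr} was first proved by shifting and induction, and later by averaging \cite{katona}, by shadows \cite{daykin, ff} and by linear algebra \cite{fhw}. Holroyd and Johnson (see \cite{holroyd, talbot}) conjectured an analogue for sets that are spread out on a circle; related problems are surveyed in \cite{hurlbert}. Given $A \in [n]^{(r)}$, put $a_{r+1} = a_1 + n$, and call $A$ \emph{$k$-separated} if all $r$ differences $a_{i+1} - a_i$ exceed $k$. Let $[n]^{(r)}_k$ be the family of these sets. The conjecture was settled by Talbot.

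\begin{theorem}[Talbot \cite{talbot}]\label{thm:main}
For positive integers $n$, $k$ and $r$ with $n \geq (k+1)r$, every intersecting family $\A \subseteq [n]^{(r)}_k$ satisfies
\[ |\A| \leq \binom{n-kr-1}{r-1}. \]
For each $x \in [n]$, the family $\{A \in [n]^{(r)}_k \colon x \in A\}$ has exactly this size.
\end{theorem}

Talbot's proof was considerably shortened by Borg and Feghali \cite{bf}. Both proofs are inductions on $n$. They shift the family, cut it into at least $k+2$ parts, and assemble from these two new families, each of which must be shown to be intersecting and $k$-separated on a shorter circle. Following Talbot's method, Litjens, Polak, Sevenster and Vena \cite{lpsv} obtained the same bound under the weaker assumption that no two sets $A, B \in \A$ \emph{interlace}, that is, satisfy
\begin{equation}\label{eq:interlace}
b_1 < a_1 < b_2 < a_2 < \dots < b_r < a_r.
\end{equation}
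For $k = 1$, this goes back to the work of Oppermann and Thomas \cite{ot} on triangulations of cyclic polytopes. An equivalent statement for ordered hypergraphs appears in \cite{fjkmv}.

Our aim is to give a proof that needs neither shifting nor induction, and that yields the stronger result of \cite{lpsv} at no extra cost. The only tool is the fact that any $N+1$ vectors in $\mathbb{F}_2^N$ are linearly dependent. Combining such a dependence with an extremal choice is a standard device (see \cite{babai}), and closing up the gaps of a separated set is the usual way of counting these sets. The product whose parity we examine was suggested by the Euler form of the algebras studied in \cite{ot}, but no result from the papers above is used.

We start with the interlacing result for $k = 1$, written with the gaps closed up, that is, in the coordinates $u_i = a_i - i$ and with $m = n - r$. The general case then follows by a similar substitution.

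\begin{theorem}\label{thm:parity}
Let $m \geq r \geq 1$, and let $\F$ be a family of $r$-element subsets of $\{0, 1, \dots, m\}$, none of which contains both $0$ and $m$. If $|\F| > \binom{m-1}{r-1}$, then there are $U, V \in \F$ such that
\begin{equation}\label{eq:weak}
v_1 < u_1 \leq v_2 < u_2 \leq \dots \leq v_r < u_r.
\end{equation}
\end{theorem}

\begin{proof}
Assign to each member of $\F$ the $0/1$ vector that records which sets in $[m-1]^{(r-1)}$ it contains. There are more vectors than coordinates, so they are linearly dependent over $\mathbb{F}_2$. Thus, there is a non-empty $\G \subseteq \F$ such that
\begin{equation}\label{eq:even}
\text{each $T \in [m-1]^{(r-1)}$ lies in an even number of members of $\G$.}
\end{equation}
Choose $U \in \G$ lexicographically last: maximize $u_1$, then $u_2$, and so on. We have $u_1 > 0$, since otherwise every member of $\G$ contains $0$, and then $U \setminus \{0\} \in [m-1]^{(r-1)}$ lies in no member other than $U$.

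The $r-1$ intervals $I_i = \{u_i, \dots, u_{i+1} - 1\}$, $i \in [r-1]$, are therefore disjoint subsets of $[m-1]$. Summing \eqref{eq:even} over the sets $T$ that consist of one element from each interval, we find that
\[ \sum_{V \in \G} \, \prod_{i=1}^{r-1} |V \cap I_i| \quad \text{is even.} \]
The product for $V = U$ is $1$, so the product for some $V \neq U$ is odd. Its $r-1$ factors are odd and add up to at most $r$, so they all equal $1$. Hence $V$ has one element in each interval, and its remaining element is either at least $u_r$ or less than $u_1$. The former gives $v_i \geq u_i$ for all $i$, contrary to the choice of $U$. The latter gives \eqref{eq:weak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m = n - kr$, so $m \geq r$. Suppose that $\A \subseteq [n]^{(r)}_k$ has more than $\binom{m-1}{r-1}$ members. We find $A, B \in \A$ that satisfy \eqref{eq:interlace} and hence are disjoint.

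For $A \in \A$, define $A' = \{a'_1, \dots, a'_r\}$ by
\[ a'_i = a_i - ki + d_A, \quad \text{where } d_A = \max\{k - a_1, 0\} \in \{0, \dots, k-1\}. \]
As $A$ is $k$-separated, $0 \leq a'_1 < \dots < a'_r < a'_1 + m$. If $a'_1 = 0$, then $a'_r < m$. If $a'_1 > 0$, then $d_A = 0$, so $a'_r = a_r - kr \leq m$. Thus, $A'$ is an $r$-element subset of $\{0, \dots, m\}$ that does not contain both $0$ and $m$.

If $A' = B'$ for some distinct $A, B \in \A$, say with $d_A \leq d_B$, then $A$ is the translate of $B$ by $d_B - d_A \in [k-1]$, and \eqref{eq:interlace} holds because $B$ is $k$-separated. Otherwise, Theorem~\ref{thm:parity} applies to $\{A' \colon A \in \A\}$ and gives $A, B \in \A$ such that $U = A'$ and $V = B'$ satisfy \eqref{eq:weak}. Since $a'_1 > b'_1 \geq 0$, we have $d_A = 0$, so \eqref{eq:weak} reads
\[ b_i + d_B < a_i \quad (i \in [r]), \qquad a_i \leq b_{i+1} - k + d_B \quad (i \in [r-1]). \]
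As $0 \leq d_B < k$, this gives \eqref{eq:interlace}, and the bound is proved.

To count the sets in $[n]^{(r)}_k$ that contain $x$, rotate the circle so that $x = 1$. The numbers $a_{i+1} - a_i - k$, $i \in [r]$, put these sets in bijection with the sequences of $r$ positive integers with sum $m$, of which there are $\binom{m-1}{r-1}$.
\end{proof}

\end{document}
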